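\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbY}{\mathbb Y}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ein}{\operatorname{Ein}}
\let\l=\lambda \let\o=\omega \let\t=\tau \let\e=\varepsilon \let\O=\Omega

\begin{document}

\title[Sharp ballisticity for 1d Mott variable range hopping]{A sharp ballisticity criterion for 1d Mott variable range hopping with external field}
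\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Mott random walk in an external field, on an arbitrary stationary ergodic marked point process of finite positive intensity. We prove that the asymptotic velocity always exists, and we give an explicit necessary and sufficient condition for it to be positive, in continuous and in discrete time. We assume no minimal distance between the points, no independence, and no continuity of the bounded energy term. When the energy term vanishes we compute the velocity and the diffusion coefficient exactly.

The ballistic biases form an interval, and the velocity has at most one discontinuity. The Einstein relation holds without any exponential moment condition for hard-core and for renewal environments, including the Poisson process. It fails for some ergodic environments.
\end{abstract}

\maketitle

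\section{Introduction}

At low temperature, an electron in a strongly disordered solid moves by phonon-assisted tunnelling between the sites at which its states are localized \cite{AHL,MA}. The Mott random walk is a one-particle model of this transport. In dimension one its environment consists of random points $\dots<x_{-1}<x_0=0<x_1<\dots$, with gaps $Z_k=x_{k+1}-x_k$ and energy marks $E_k$. Under a field of intensity $\l\in(0,1)$, the walk $(\bbY_t)_{t\ge0}$ jumps from $x_i$ to any other point $x_j$ at rate
\[
\exp\{-|x_i-x_j|+\l(x_j-x_i)+u(E_i,E_j)\},
\]
where $u$ is symmetric and bounded. We write $(Y_n)_{n\geq0}$ for its jump chain.

For $\l=0$ we refer to \cite{CF} for the diffusive regime and to \cite{CFJ} for the subdiffusive one. The biased walk was analyzed by Faggionato, Gantert and Salvi \cite{FGS1}, for ergodic aperiodic environments whose gaps are bounded away from zero. They proved that both walks have positive velocity if $\bbE[e^{(1-\l)Z_0}]<\infty$ and $u$ is continuous, and zero velocity if $\bbE[e^{(1-\l)Z_0-(1+\l)Z_{-1}}]=\infty$. For correlated gaps these two conditions are not complementary. The lower bound on the gaps, which is essential to their proofs, excludes the Poisson process. In the same setting, with $u$ continuous, they later proved that the velocity is continuous in $\l$ if $\bbE[e^{2Z_0}]<\infty$, and that the Einstein relation holds if $\bbE[e^{pZ_0}]<\infty$ for some $p>2$ \cite{FGS2}. See \cite{F} for a survey and \cite{BS} for the scaling in the sub-ballistic phase.

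Here we decide ballisticity for every ergodic environment with $\bbE[Z_0]<\infty$ and every bounded measurable symmetric $u$. Set
\[
\Psi(x)=\sum_{i\in\bbZ}e^{\l x_i-|x-x_i|},\qquad H=2\int_0^\infty\frac{dx}{\Psi(x)^2}.
\]
We show that $\bbY_t/t$ always converges, and that the limit is positive if and only if $\bbE[H]<\infty$. For $u\equiv0$ the limit equals $\bbE[Z_0]/\bbE[H]$. The analogous statements hold for $Y_n$ (Theorem \ref{teo1}). The same conditions characterize the existence of an absolutely continuous steady state for the environment viewed from the walker (Theorem \ref{teo2}). We then describe the dependence of the velocity on $\l$ (Theorem \ref{teo3}). Finally we remove the moment and continuity assumptions from the Einstein relation of \cite{FGS2}, extend it to renewal processes (Theorem \ref{teo4}), and show that it is false for general ergodic environments (Example \ref{ex:fail}).

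\smallskip

The proofs in \cite{FGS1} truncate the jumps and use the regeneration scheme of Comets and Popov \cite{CP}. We work with the untruncated walk, and use instead that for $i<j$ the rate is, up to a bounded factor, a function of $i$ times a function of $j$. This has two consequences. First, the point at which the walk enters a right half-line has, up to a bounded factor, a law that does not depend on the starting point. This gives Liouville properties, which allow us to start the walk from $-\infty$ and to prove the law of large numbers with no integrability assumption. Second, when $u\equiv0$ the expected occupation times of the walk from $-\infty$ solve a difference equation that can be integrated with a Wronskian. A comparison of Dirichlet forms then transfers the resulting formula, up to a bounded factor, to every $u$.

Several ingredients have earlier sources. Deriving the velocity from a stationary sequence of passage times is the classical nearest neighbor argument \cite{So,A,Z}. Occupation times of a walk started from $-\infty$ have been used for bounded jumps, see \cite{Y,Sl}. A law of large numbers for unbounded jumps, under uniform ellipticity and tail bounds that fail here, is in \cite{W}. Our estimate on entrance laws refines the lower bound in \cite{FGS1} on the probability of entering a half-line at its endpoint, which in turn follows \cite[Lemma 3.1]{CP}. The exact solution rests on the familiar fact that $\frac12e^{-|x-y|}$ is the Green function of $1-\frac{d^2}{dx^2}$. Nearest neighbor counterparts of Theorems \ref{teo3} and \ref{teo4} are in \cite{FS,LD}.

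\subsection{Outline}
Section \ref{sec:main} contains the model, the results and three examples. In Section \ref{sec:Z} we study the Green function and the entrance laws. In Section \ref{sec:h} we compute the Green function from $-\infty$ for $u\equiv0$ and estimate it in general. Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{sec:lln}, Corollary \ref{cor} and Theorem \ref{teo3} in Section \ref{sec:region}, and Theorem \ref{teo4} in Section \ref{sec:einstein}. Appendix \ref{app:erg} collects two ergodic lemmas and Appendix \ref{app:ex} verifies Example \ref{ex:fail}.

\section{Mott random walk and main results}\label{sec:main}

An environment is an element $\o=(Z_k,E_k)_{k\in\bbZ}$ of $\O=((0,\infty)\times\bbR)^{\bbZ}$. Its law is $\bbP$, with expectation $\bbE$, and its shifts are $\t_\ell\o=(Z_{k+\ell},E_{k+\ell})_{k\in\bbZ}$. The points are defined by $x_0=0$ and $x_{k+1}=x_k+Z_k$. We always assume:
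\begin{itemize}
\item[(A1)] $\bbP$ is stationary and ergodic under the shifts;
\item[(A2)] $m:=\bbE[Z_0]<\infty$.
\end{itemize}
Two special cases will be singled out:
\begin{itemize}
\item[(HC)] (hard core) there is $d>0$ such that $Z_0\ge d$ a.s.;
\item[(R)] (renewal) the gaps $Z_k$ are i.i.d.
\end{itemize}

Let $u:\bbR^2\to\bbR$ be symmetric, bounded and measurable, and put $\theta:=e^{\|u\|_\infty}$. For $\l\in[0,1)$ and $i\ne j$ let
\[
r^\l_{i,j}:=\exp\{-|x_i-x_j|+\l(x_j-x_i)+u(E_i,E_j)\}.
\]
We set $r^\l_{i,i}:=0$ and $r^\l_i:=\sum_jr^\l_{i,j}$. The walk $(\bbY_t)_{t\ge0}$ starts at the origin and jumps from $x_i$ to $x_j$ at rate $r^\l_{i,j}$. Its jump chain $(Y_n)_{n\ge0}$ has transition probabilities $r^\l_{i,j}/r^\l_i$. A subscript $*$ stands for either $\bbY$ or $Y$, and we use the convention $1/\infty=0$.

The criterion involves the points only. For $\l\in[0,1)$ let
\[
\Psi_\l(x):=\sum_{i\in\bbZ}e^{\l x_i-|x-x_i|},\qquad x\in\bbR,
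\]
and for $\l\in(0,1)$ let
\begin{gather}
H_\l:=2\int_0^\infty\frac{dx}{\Psi_\l(x)^2}=\sum_{k\ge0}\frac{2\sinh Z_k}{\Psi_\l(x_k)\Psi_\l(x_{k+1})},\label{eq:H}\\
S_\bbY(\l):=\bbE[H_\l],\qquad S_Y(\l):=\bbE\big[(\Psi_\l(0)-1)H_\l\big].\notag
\end{gather}
The second equality in \eqref{eq:H} is checked in Subsection \ref{sec:exact}. Both $S_\bbY(\l)$ and $S_Y(\l)$ lie in $(0,\infty]$.

\begin{TheoremA}\label{teo1}
Fix $\l\in(0,1)$. The following holds for $\bbP$--a.a.\ $\o$.
\begin{itemize}
\item[(i)] Transience: a.s., $\bbY$ does not explode, $\bbY_t\to+\infty$ and $Y_n\to+\infty$.
\item[(ii)] Law of large numbers: the limits
\[
v_\bbY(\l):=\lim_{t\to\infty}\frac{\bbY_t}{t},\qquad v_Y(\l):=\lim_{n\to\infty}\frac{Y_n}{n}
\]
exist a.s., and they are deterministic and finite.
\item[(iii)] Criterion: $v_*(\l)>0$ if and only if $S_*(\l)<\infty$. More precisely,
\begin{equation}\label{eq:main}
\theta^{-7}\,\frac{m}{S_*(\l)}\le v_*(\l)\le\theta^{7}\,\frac{m}{S_*(\l)}.
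\end{equation}
In particular $v_*(\l)=m/S_*(\l)$ when $u\equiv0$.
\end{itemize}
\end{TheoremA}

In the two special cases the criterion takes a simple form.

\begin{Corollary}\label{cor}
Fix $\l\in(0,1)$.
\begin{itemize}
\item[(i)] Under {\rm(HC)}, $v_\bbY(\l)>0$ if and only if $\bbE[e^{(1-\l)Z_0}]<\infty$, while $v_Y(\l)>0$ if and only if
\begin{equation}\label{eq:series}
\sum_{k\ge1}\bbE\Big[e^{(1-\l)Z_0-(1+\l)Z_{-k}-2\l(Z_{-k+1}+\dots+Z_{-1})}\Big]<\infty.
\end{equation}
\item[(ii)] Under {\rm(R)}, each velocity is positive if and only if $\bbE[e^{(1-\l)Z_0}]<\infty$.
\end{itemize}
\end{Corollary}

\begin{Remark}
The sub-ballisticity condition of \cite{FGS1} says that the first term of \eqref{eq:series} is infinite. The full series is the criterion found in \cite[Appendix C]{FGS1} for the nearest neighbor walk. Under (HC), long jumps therefore do not move the transition.
\end{Remark}

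\begin{Remark}
Example 1 in the May 2016 version of \cite{FGS1} states that under (HC) both velocities can be positive although $\bbE[e^{(1-\l)Z_0}]=\infty$. This does happen for $Y$, see Example \ref{ex:gap} below. For $\bbY$ it is ruled out by Corollary \ref{cor}. The argument given there appeals to \cite[Theorem 2]{FGS1}, which requires that moment to be finite.
\end{Remark}

When the walk is at $x_i$, the \emph{environment viewed from the walker} is $\t_i\o$. The next theorem identifies its steady state.

\begin{TheoremA}\label{teo2}
Fix $\l\in(0,1)$. For $\bbP$--a.a.\ $\o$, the expected total time that $\bbY$ spends at the origin, when started at $x_i$, converges as $i\to-\infty$ to a limit $h_0(\o)\in[\theta^{-7}H_\l,\theta^7H_\l]$. Put $w_\bbY:=h_0$ and $w_Y:=r_0^\l h_0$. Then:
\begin{itemize}
\item[(i)] $v_*(\l)=m/\bbE[w_*]$.
\item[(ii)] If $v_*(\l)>0$, then $\bbQ_*:=w_*\,\bbP/\bbE[w_*]$ is invariant and ergodic for the environment viewed from the corresponding walker. It is the only invariant probability that is absolutely continuous with respect to $\bbP$.
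\item[(iii)] If $v_*(\l)=0$, no invariant probability is absolutely continuous with respect to $\bbP$.
\end{itemize}
\end{TheoremA}

Example 2 of \cite{FGS1} shows that the velocity can jump. This can happen at only one value of the bias.

\begin{TheoremA}\label{teo3}
The set $I_*:=\{\l\in(0,1):v_*(\l)>0\}$ does not depend on $u$, and it is either empty or an interval with right endpoint $1$. The function $v_*$ is continuous on $(0,1)$, unless $I_*$ has a smallest element. In that case this element is the only discontinuity, and $v_*$ is right-continuous there. If $u\equiv0$, then $v_\bbY$ is strictly increasing on $I_\bbY$.
\end{TheoremA}

For the Einstein relation we need the standing assumption of \cite{CF},
\begin{itemize}
\item[(M)] $\bbE\big[\#\{k:0\le x_k\le1\}\big]<\infty$,
\end{itemize}
which holds under (HC) and under (R). As in \cite{CF,FGS2}, the diffusion coefficients of the unbiased walks are
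\begin{equation}\label{eq:D}
D_\bbY:=\inf_{\chi}\bbE\Big[\sum_jr^0_{0,j}\big(x_j+\chi(\t_j\o)-\chi(\o)\big)^2\Big],\qquad D_Y:=\frac{D_\bbY}{\bbE[r^0_0]},
\end{equation}
where $\chi:\O\to\bbR$ is bounded and measurable. We take \eqref{eq:D} as a definition; see \cite[Theorem 1.1]{CF} for the associated invariance principle.

\begin{TheoremA}\label{teo4}
Assume {\rm(M)}.
\begin{itemize}
\item[(i)] If $u\equiv0$, then $D_\bbY$ equals
\[
\bar D:=m^2\Big/\,\bbE\Big[\frac{\sinh Z_0}{\Psi_0(0)\Psi_0(x_1)}\Big].
\]
In general $\theta^{-1}\bar D\le D_\bbY\le\theta\bar D$.
\item[(ii)] One always has $\limsup_{\l\downarrow0}v_*(\l)/\l\le D_*$. The Einstein relation
\begin{equation}\label{eq:ER}
\lim_{\l\downarrow0}\frac{v_*(\l)}{\l}=D_*
\end{equation}
holds for a given $u$ if and only if it holds for $u\equiv0$.
\item[(iii)] Under {\rm(HC)} or {\rm(R)}, \eqref{eq:ER} holds for both walks, and $D_*>0$ if and only if $\bbE[e^{Z_0}]<\infty$.
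\end{itemize}
\end{TheoremA}

For renewal processes with $\bbE[Z_0^2]<\infty$, the criterion for $D_\bbY>0$ in (iii) goes back to \cite[Theorem 1.2]{CF}.

\subsection{Comments on the assumptions}
Assumptions (A1) and (A2) say that $\bbP$ is the Palm law of a stationary ergodic marked simple point process with intensity $1/m\in(0,\infty)$. We do not need the other hypotheses of \cite{FGS1}, namely aperiodicity, (HC) and the continuity of $u$. We do keep the boundedness of $u$. For general $u$ the criterion is explicit, but the value $m/\bbE[w_*]$ of the velocity is explicit only up to the factor in \eqref{eq:main}.

\subsection{Examples}
Two of the examples use the following standard construction. Take finite strings of gaps, called blocks, of lengths $\ell_n$, and probabilities $p_n$, $n\ge1$, with $\sum_np_n\ell_n<\infty$. Concatenate independent blocks, the $n$-th type having probability $p_n$. Choose the block that contains $Z_0$ with probability proportional to $p_n\ell_n$, and place $Z_0$ uniformly in it. The resulting sequence is stationary and ergodic. In all the examples $u\equiv0$ and the marks are constant.

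\begin{example}[Poisson points]\label{ex:poisson}
Let the gaps be i.i.d.\ exponential with parameter $\varrho$. Both walks are ballistic if and only if $\varrho+\l>1$. Moreover, with $\Ein(t):=\int_0^t(1-e^{-s})s^{-1}ds$,
\begin{align*}
\frac1{v_\bbY(\l)}&=2\varrho\int_0^\infty\!\!\int_0^\infty t\,\exp\Big\{-2\l s-te^{-(1+\l)s}-\frac{2\varrho}{1-\l^2}\Ein(t)\Big\}\,dt\,ds,\\
\frac1{D_\bbY}&=\varrho\int_0^\infty t\,e^{-2\varrho\Ein(t)}\,dt.
\end{align*}
Indeed, let $\Phi_\l:=\sum_ye^{\l y-|y|}$, where $y$ runs over a stationary Poisson process of intensity $\varrho$. Its Laplace transform is $\exp\{-2\varrho\Ein(t)/(1-\l^2)\}$. For $s>0$, $\Psi_\l(s)$ has the law of $e^{\l s}(e^{-(1+\l)s}+\Phi_\l)$. The first formula follows from Theorem \ref{teo1} and $a^{-2}=\int_0^\infty te^{-ta}dt$. The second follows in the same way from Theorem \ref{teo4}--(i), since by \eqref{eq:rho} below and the Palm inversion formula the expectation in $\bar D$ is $m$ times the mean of $\Phi_0^{-2}$.
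\end{example}

\begin{example}[Between the two conditions of \cite{FGS1}]\label{ex:gap}
Let $\l=1/2$, and take the blocks $(1,n,\gamma n)$ with $p_n\propto e^{-n}$, where $\gamma\in\{2,4\}$. Then (HC) holds, $\bbE[e^{Z_0/2}]=\infty$, and the first term of \eqref{eq:series} is finite. So neither condition of \cite{FGS1} applies. By Corollary \ref{cor}, $v_\bbY=0$. For $\gamma=2$ the $k$-th term of \eqref{eq:series} is at most $e^{1-k}\,\bbE[e^{Z_0/2-Z_{-1}}]$, and this expectation is finite, so $v_Y>0$. For $\gamma=4$ the second term is at least a constant times $\sum_ne^{-n}e^{2n-n}=\infty$, so $v_Y=0$.
\end{example}

\begin{example}[Failure of the Einstein relation]\label{ex:fail}
Let the $n$-th block consist of $K_n:=\lceil e^n\rceil$ gaps of length $1/K_n$, followed by $n$ gaps of length $1$ and one gap of length $2n$. Let $p_n\propto e^{-5n/2}$. We show in Appendix \ref{app:ex} that (M) holds, $\bbE[e^{Z_0}]<\infty$ and $D_*>0$, whereas
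\[
v_\bbY(\l)=v_Y(\l)=0\qquad\text{for all }\l\in(0,1/8].
\]
Thus \eqref{eq:ER} fails. The example also shows that, without (HC) or (R), the condition $\bbE[e^{(1-\l)Z_0}]<\infty$ does not imply ballisticity.
\end{example}

\section{The random walk on $\bbZ$ and its entrance laws}\label{sec:Z}

Until Section \ref{sec:einstein} we take $\l\in(0,1)$ and usually drop it from the notation. We work with $\o$ in the shift-invariant set
\[
\O_0:=\{\o:\ x_k/k\to m\text{ as }|k|\to\infty\},
\]
which has probability one. A bar denotes a quantity computed with $u\equiv0$. We write $s\asymp_nt$ for $\theta^{-n}t\le s\le\theta^nt$.

Introduce the symmetric conductances $c_{i,j}:=e^{2\l x_i}r_{i,j}$, and let $\pi_i:=\sum_jc_{i,j}$. Note that $\pi_0=r_0$, $\bar\pi_0=\Psi(0)-1$ and $r_i(\o)=\pi_0(\t_i\o)$. The product structure is
\begin{equation}\label{eq:product}
c_{i,j}\asymp_1\bar c_{i,j}=a_ib_j\quad\text{for }i<j,\qquad a_i:=e^{(1+\l)x_i},\quad b_j:=e^{-(1-\l)x_j}.
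\end{equation}
Let $(X_n)$ be the Markov chain on $\bbZ$ with transition probabilities $c_{i,j}/\pi_i$, so that $Y_n=x_{X_n}$. When it starts at $i$, or from a distribution $\nu$, we denote its law by $P^\o_i$ or $P_\nu^\o$, and the expectation by $E^\o_i$ or $E^\o_\nu$. A function $f$ is harmonic at $i$ if $\sum_jc_{i,j}(f(j)-f(i))=0$.

\subsection{Estimates on the Green function}
Set
\[
A_k:=\sum_{i\le k}a_i,\qquad B_k:=\sum_{j>k}b_j,\qquad\Pi_k:=\sum_{i\le k}\pi_i,\qquad R_k:=\sum_{j\ge k}\frac1{c_{j,j+1}}.
\]
We have $x_k=mk+o(|k|)$ and $\bar\pi_k=b_kA_{k-1}+a_kB_k$. Summing geometric series, we find that these quantities are finite and that, as $|k|\to\infty$,
\begin{equation}\label{eq:growth}
\begin{aligned}
A_k&=e^{(1+\l)mk+o(|k|)},&\qquad B_k&=e^{-(1-\l)mk+o(|k|)},\\
\Pi_k&=e^{2\l mk+o(|k|)},& R_k&=e^{-2\l mk+o(|k|)},
\end{aligned}
\end{equation}
locally uniformly in $\l\in(0,1)$. Define the Green function and the Dirichlet form by
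\[
g(i,j):=\frac1{\pi_j}\sum_{n\ge0}P^\o_i(X_n=j),\qquad\cE(f):=\sum_{i<j}c_{i,j}(f(i)-f(j))^2.
\]
By reversibility $g$ is symmetric. For nonnegative $\mu,\nu$ on $\bbZ$ let $\langle\nu,g\mu\rangle:=\sum_{i,j}\nu(i)g(i,j)\mu(j)$ and $\mu(f):=\sum_j\mu(j)f(j)$. The next lemma is standard network theory, see \cite{LP}.

\begin{Lemma}\label{lem:green}
For every $\mu\ge0$,
\begin{equation}\label{eq:var}
\langle\mu,g\mu\rangle=\sup\{2\mu(f)-\cE(f):\ f\text{ finitely supported}\}.
\end{equation}
Consequently $\langle\mu,g\mu\rangle\asymp_1\langle\mu,\bar g\mu\rangle$. Moreover $g(i,j)\le R_i\wedge R_j$, and
\begin{equation}\label{eq:visits}
E^\o_i\big[\#\{n:X_n\le k\}\big]\le R_i\Pi_k\qquad\text{for all }i,k.
\end{equation}
In particular $X_n\to+\infty$ a.s., from every starting point.
\end{Lemma}

\begin{proof}
Let $\Lambda\subset\bbZ$ be finite. The Green function $g_\Lambda$ of the walk killed on leaving $\Lambda$ is the inverse of the matrix of the positive definite form $\cE$ on functions supported in $\Lambda$. This gives \eqref{eq:var} for $g_\Lambda$ and such functions. We then let $\Lambda\uparrow\bbZ$, so that $g_\Lambda\uparrow g$. The comparison follows from $\cE\asymp_1\bar\cE$ on rescaling $f$.

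For finitely supported $f$, the Cauchy--Schwarz inequality along the path $j,j+1,\dots$ gives $f(j)^2\le R_j\cE(f)$. Hence $g(j,j)\le R_j$ by \eqref{eq:var}. The Markov property gives $g(i,j)\le g(j,j)$, and symmetry gives $g(i,j)\le R_i$. Finally, the left side of \eqref{eq:visits} equals $\sum_{j\le k}g(i,j)\pi_j$.
\end{proof}

\subsection{Entrance laws and Liouville properties}
Let $T_k:=\inf\{n\ge0:X_n>k\}$, which is a.s.\ finite. Let $\mu_k$ be the probability on $\{k+1,k+2,\dots\}$ given by $\mu_k(j):=b_j/B_k$.

\begin{Lemma}\label{lem:entrance}
For $i\le k<j$ we have $P^\o_i(X_{T_k}=j)\asymp_2\mu_k(j)$.
\end{Lemma}

\begin{proof}
Conditionally on $X_{T_k-1}=\ell$, the walk lands at $j$ with probability $c_{\ell,j}/\sum_{j'>k}c_{\ell,j'}$. By \eqref{eq:product} the factor $a_\ell$ cancels, and the ratio is $\asymp_2b_j/B_k$.
\end{proof}

\begin{Lemma}\label{lem:liouville}
Let $f:\bbZ\to\bbR$ be bounded.
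\begin{itemize}
\item[(i)] If $f$ is harmonic on $\bbZ$, then it is constant.
\item[(ii)] If $f$ is harmonic on $(-\infty,\ell]$ for some $\ell$, then $\lim_{i\to-\infty}f(i)$ exists.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume $0\le f\le1$. Let $\osc(k)$ be the oscillation of $f$ on $(-\infty,k]$. If $f$ is harmonic on $(-\infty,k]$ and $i\le k$, optional stopping and Lemma \ref{lem:entrance} give
\[
f(i)=E^\o_i[f(X_{T_k})]=\theta^{-2}\mu_k(f)+\sigma_{i,k}(f),
\]
where $\sigma_{i,k}$ is a measure of mass $1-\theta^{-2}$ with $0\le\sigma_{i,k}\le\theta^2\mu_k$.

In case (i) this shows that $\osc(k)\le(1-\theta^{-2})(\sup f-\inf f)$ for every $k$. Letting $k\to+\infty$ gives $\sup f=\inf f$.

In case (ii) take $k\le k'\le\ell$. Since $\sigma_{i,k}((k',\infty))\le\theta^2B_{k'}/B_k$,
\begin{equation}\label{eq:osc}
\osc(k)\le(1-\theta^{-2})\osc(k')+2\theta^2B_{k'}/B_k.
\end{equation}
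Let $k\to-\infty$, so that $B_k\to\infty$, and then $k'\to-\infty$. We obtain $\osc(k)\to0$.
\end{proof}

By Lemma \ref{lem:liouville}--(ii) we can define
\begin{equation}\label{eq:defh}
\nu_k(j):=\lim_{i\to-\infty}P^\o_i(X_{T_k}=j),\qquad h_j:=\lim_{i\to-\infty}g(i,j)\le R_j.
\end{equation}
Since $\pi_0=r_0$, this $h_0$ is the limit in Theorem \ref{teo2}. By Lemma \ref{lem:entrance} and dominated convergence, $\nu_k$ is a probability and $\nu_k\asymp_2\mu_k$. In the same way, the Markov property at time $T_k$ gives, for $\ell\ge k$ and $j>k$,
\begin{equation}\label{eq:consistent}
P^\o_{\nu_k}(X_{T_\ell}\in\cdot)=\nu_\ell,\qquad h_j=\sum_i\nu_k(i)g(i,j).
\end{equation}
The definition also shows that $\nu_k(k+j)$ in the environment $\o$ equals $\nu_0(j)$ in the environment $\t_k\o$.

\section{The Green function from $-\infty$}\label{sec:h}

\subsection{The flux equation}

\begin{Lemma}\label{lem:flux}
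For every $k$,
\begin{equation}\label{eq:flux}
\sum_{i\le k<j}c_{i,j}h_i=1+\sum_{i\le k<j}c_{i,j}h_j<\infty,
\end{equation}
and $h$ is harmonic on $\bbZ$.
\end{Lemma}

\begin{proof}
Start the walk at $\ell\le k$. As $X_n\to+\infty$, it jumps from $(-\infty,k]$ to $(k,\infty)$ exactly once more than in the opposite direction. The expected number of jumps from $i$ to $j$ is $g(\ell,i)c_{i,j}$. Hence \eqref{eq:flux} holds with $g(\ell,\cdot)$ in place of $h$. We have $g(\ell,\cdot)\le R_\cdot$, and $\sum_{i\le k<j}a_ib_j(R_i+R_j)<\infty$ by \eqref{eq:growth}. So we may let $\ell\to-\infty$. Subtracting the identities for $k$ and $k-1$ gives $\sum_jc_{k,j}(h_k-h_j)=0$.
\end{proof}

\subsection{Exact solution for $u\equiv0$}\label{sec:exact}
On $[x_k,x_{k+1}]$ we have $\Psi(x)=A_ke^{-x}+B_ke^x$. There the derivative of $\sinh(x-x_k)/\Psi(x)$ is $\Psi(x_k)/\Psi(x)^2$. Therefore
\begin{equation}\label{eq:rho}
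\rho_k:=2\int_{x_k}^{x_{k+1}}\frac{dx}{\Psi(x)^2}=\frac{2\sinh Z_k}{\Psi(x_k)\Psi(x_{k+1})},
\end{equation}
which gives the second equality in \eqref{eq:H}. With $\rho:=\rho_0$ we have
\begin{equation}\label{eq:rhoshift}
\rho_k(\o)=e^{-2\l x_k}\rho(\t_k\o).
\end{equation}

\begin{Proposition}\label{prop:exact}
For every $k$, $\bar h_k=\sum_{j\ge k}\rho_j$. In particular $\bar h_0=H$.
\end{Proposition}

\begin{proof}
Let $F(x):=\sum_ie^{\l x_i-|x-x_i|}\,\bar h_i$. Since $\bar h$ is harmonic,
\[
F(x_k)-\bar h_k\Psi(x_k)=e^{-\l x_k}\sum_i\bar c_{k,i}(\bar h_i-\bar h_k)=0.
\]
So $F/\Psi$ interpolates $\bar h$. On $[x_k,x_{k+1}]$ we have $F(x)=\hat A_ke^{-x}+\hat B_ke^x$, with $\hat A_k:=\sum_{i\le k}a_i\bar h_i$ and $\hat B_k:=\sum_{j>k}b_j\bar h_j$. By \eqref{eq:product}, the flux equation \eqref{eq:flux} reads $\hat A_kB_k-A_k\hat B_k=1$. Hence on this interval
\[
\Big(\frac F\Psi\Big)'=\frac{2(A_k\hat B_k-\hat A_kB_k)}{\Psi^2}=-\frac2{\Psi^2}.
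\]
Integrating gives $\bar h_k-\bar h_{k+1}=\rho_k$. Finally $0\le\bar h_k\le\bar R_k\to0$ as $k\to+\infty$.
\end{proof}

\subsection{Comparison for general $u$}

\begin{Proposition}\label{prop:compare}
For every $k$, $h_k\asymp_7\bar h_k$ and $\pi_kh_k\asymp_6\bar\pi_k\bar h_k$. Moreover
\begin{equation}\label{eq:gh}
0\le g(0,0)-h_0\le\theta^3.
\end{equation}
\end{Proposition}

\begin{proof}
We first compare averages of $h$ to the right of $k$. By \eqref{eq:consistent}, Lemma \ref{lem:green} and $\bar\nu_k=\mu_k$,
\[
\mu_k(h)=\langle\nu_k,g\mu_k\rangle\asymp_2\langle\mu_k,g\mu_k\rangle\asymp_1\langle\mu_k,\bar g\mu_k\rangle=\mu_k(\bar h).
\]
That is, $\sum_{j>k}b_jh_j\asymp_3\hat B_k$. The flux equation turns this into a comparison to the left of $k$:
\[
B_k\sum_{i\le k}a_ih_i\asymp_1\sum_{i\le k<j}c_{i,j}h_i=1+\sum_{i\le k<j}c_{i,j}h_j\asymp_41+A_k\hat B_k=B_k\hat A_k.
\]
Thus $\sum_{i\le k}a_ih_i\asymp_5\hat A_k$ for all $k$. By harmonicity of $h$ and $\bar h$,
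\[
\pi_kh_k\asymp_1b_k\sum_{i<k}a_ih_i+a_k\sum_{j>k}b_jh_j\asymp_5b_k\hat A_{k-1}+a_k\hat B_k=\bar\pi_k\bar h_k.
\]
As $\pi_k\asymp_1\bar\pi_k$, the first two claims follow.

For \eqref{eq:gh} let $f(j):=g(0,0)-g(j,0)\ge0$. The one-step Markov property gives $\sum_jc_{0,j}f(j)=1$. We also have $f(0)=0$, $B_{-1}\ge b_0=1$, and $b_j\le\theta c_{0,j}$ for $j>0$. Hence $g(0,0)-h_0=\nu_{-1}(f)\le\theta^2\mu_{-1}(f)\le\theta^3$.
\end{proof}

\begin{Remark}
The quantity $g(0,0)$ is the effective resistance between the origin and infinity. By \eqref{eq:gh} and Theorem \ref{teo2}, $\bbY$ is ballistic if and only if this resistance has finite mean.
\end{Remark}

\section{Proof of Theorems \ref{teo1} and \ref{teo2}: the laws of large numbers}\label{sec:lln}

To treat both walks at once, let $(\beta_n)_{n\ge0}$ be either identically $1$, or i.i.d.\ exponential with mean $1$ and independent of the walk and the environment. We include these variables in $P^\o_i$.

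\begin{Proposition}\label{prop:erg}
Let $f:\O_0\to[0,\infty)$ be measurable. For $\bbP$--a.a.\ $\o$, $P^\o_0$--a.s.,
\begin{equation}\label{eq:erg}
\lim_{k\to\infty}\frac1k\sum_{n<T_k}\beta_nf(\t_{X_n}\o)=\bbE[f\pi_0h_0]\in[0,\infty].
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: the upper and lower limits are constant.} Let $G$ be either the upper or the lower limit of the averages in \eqref{eq:erg}. It is unchanged by a time shift of $(X_n,\beta_n)$. Hence $i\mapsto P^\o_i(G\le s)$ is bounded and harmonic, and so constant by Lemma \ref{lem:liouville}--(i). By the Markov property and L\'evy's 0--1 law, this constant is $0$ or $1$. Therefore $G$ is a.s.\ equal to a number $\gamma(\o)\in[0,\infty]$ that does not depend on the starting point. Relabelling the sites shows that $\gamma(\t_1\o)=\gamma(\o)$. By (A1), $\gamma$ is $\bbP$--a.s.\ constant.

\emph{Step 2: a stationary sequence.} Consider $\mathbf P:=\bbP(d\o)P^\o_{\nu_0}$, with expectation $\mathbf E$. Under $\mathbf P$ we have $T_0=0$. For $k\ge0$, the conditional law of $X_{T_k}$ given $\o$ is $\nu_k$, by \eqref{eq:consistent}. By the strong Markov property and (A1), the law of
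\[
\big(\t_k\o,\ (X_{T_k+n}-k,\ \beta_{T_k+n})_{n\ge0}\big)
\]
does not depend on $k\ge0$. Hence the variables
\[
\xi_k:=\sum_{T_k\le n<T_{k+1}}\beta_nf(\t_{X_n}\o),\qquad k\ge0,
\]
form a nonnegative stationary sequence. By Birkhoff's theorem their averages converge a.s.\ in $[0,\infty]$, to a limit with mean $\mathbf E[\xi_0]$. By Step 1, the limit in \eqref{eq:erg} exists under $P_0^\o$ and equals $\mathbf E[\xi_0]$.

\emph{Step 3: the mean.} Let $L_{k,j}(\o):=E^\o_{\nu_k}[\#\{n<T_{k+1}:X_n=j\}]$. Then $L_{0,j}(\o)=L_{-j,0}(\t_j\o)$, so by stationarity
\[
\mathbf E[\xi_0]=\sum_j\bbE\big[f(\t_j\o)L_{0,j}(\o)\big]=\bbE\Big[f\sum_kL_{k,0}\Big].
\]
For $k\le-2$ we have $L_{k,0}=0$. For $k\ge-1$, \eqref{eq:consistent} shows that $L_{k,0}$ is the expected number of visits to $0$ during $[T_k,T_{k+1})$ under $P^\o_{\nu_{-1}}$. Thus $\sum_kL_{k,0}=\pi_0\sum_i\nu_{-1}(i)g(i,0)=\pi_0h_0$.
\end{proof}

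\begin{proof}[Proof of Theorem \ref{teo1} and of Theorem \ref{teo2}--(i)]
We realize $\bbY$ by holding at $Y_n$ for the time $\beta_n/\pi_0(\t_{X_n}\o)$, with exponential $\beta_n$. It first exceeds $x_k$ at time $\bbT_k:=\sum_{n<T_k}\beta_n/\pi_0(\t_{X_n}\o)$. We apply Proposition \ref{prop:erg} with $f=1$ and $\beta_n=1$, and with $f=1/\pi_0$ and exponential $\beta_n$. This gives, a.s.,
\begin{equation}\label{eq:Tk}
\frac{T_k}{k}\to\bbE[w_Y],\qquad\frac{\bbT_k}{k}\to\bbE[w_\bbY].
\end{equation}
By Propositions \ref{prop:exact} and \ref{prop:compare}, $h_0\asymp_7H$ and $\bbE[w_*]\asymp_7S_*>0$. In particular $\bbT_k\to\infty$, so there is no explosion. Transience follows from Lemma \ref{lem:green}.

Next we control backtracking. For $\e\in(0,1)$, the Markov property and \eqref{eq:visits} give
\[
P^\o_0\big(X_n\le(1-\e)k\text{ for some }n\ge T_k\big)\le R_k\,\Pi_{\lfloor(1-\e)k\rfloor}=e^{-2\l m\e k+o(k)}.
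\]
By the Borel--Cantelli lemma, a.s.\ for all large $k$,
\[
(1-\e)k<X_n\le k+1\qquad\text{whenever }T_k\le n<T_{k+1}.
\]
Together with \eqref{eq:Tk}, and since $\e$ is arbitrary, this yields $X_n/n\to1/\bbE[w_Y]$, also when the expectation is infinite. As $x_k/k\to m$, we get $Y_n/n\to m/\bbE[w_Y]$. The same argument on the intervals $[\bbT_k,\bbT_{k+1})$ gives $\bbY_t/t\to m/\bbE[w_\bbY]$. The bounds \eqref{eq:main} follow from $\bbE[w_*]\asymp_7S_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}--(ii) and (iii)]
Let $f\ge0$ be bounded and measurable, with $\bbE[fw_*]<\infty$. We apply Proposition \ref{prop:erg} to $f$ in discrete time and to $f/\pi_0$ in continuous time, and divide by \eqref{eq:Tk}. Interpolating monotonically between passage times, we find the following. For $\bbP$--a.a.\ $\o$, the time average of $f$ along the environment viewed from the walker converges a.s.\ to $\bbE[fw_*]/\bbE[w_*]$. Hence every invariant probability $\bbQ\ll\bbP$ satisfies
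\begin{equation}\label{eq:Q}
\bbQ(f)=\bbE[fw_*]/\bbE[w_*].
\end{equation}

If $\bbE[w_*]=\infty$, take $f=1/(1+w_*)>0$. Then \eqref{eq:Q} gives $\bbQ(f)=0$, which is impossible. This proves (iii).

If $\bbE[w_*]<\infty$, then \eqref{eq:Q} forces $\bbQ=\bbQ_*$. Let $\mathcal P_s$ be the transition operator of the environment process at a fixed time $s$. The expected time averages of $f$ and of $\mathcal P_sf$ have the same limit, so $\bbQ_*(\mathcal P_sf)=\bbQ_*(f)$. Thus $\bbQ_*$ is invariant. It is ergodic because the time averages of all bounded functions have deterministic limits.
\end{proof}

\section{Proof of Corollary \ref{cor} and Theorem \ref{teo3}: the ballistic region}\label{sec:region}

\subsection{The criterion seen from a gap}
Set
\[
N:=\sum_{i\le0}e^{2\l x_i},\qquad M:=\sum_{i<j\le0}a_ib_j,\qquad W:=A_0+e^{(1-\l)Z_0}B_0.
\]
None of these three variables depends on the coordinate $Z_0$.

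\begin{Lemma}\label{lem:gap}
We have
\begin{equation}\label{eq:transport}
S_\bbY=\bbE[\rho N],\qquad S_Y=\bbE[\rho A_0B_0]+2\,\bbE[\rho M],\qquad\rho A_0B_0\le1.
\end{equation}
Moreover, for all $\l\in[0,1)$,
\begin{equation}\label{eq:rhobounds}
(1-e^{-2Z_0})\,W^{-2}\,e^{(1-\l)Z_0}\le\rho\le e^{(1-\l)Z_0}.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:rhoshift} and stationarity, every $f\ge0$ satisfies
\[
\bbE[fH]=\bbE\Big[\rho\sum_{i\le0}e^{2\l x_i}f(\t_i\o)\Big].
\]
For $f=1$ the inner sum is $N$. For $f=\bar\pi_0$ it is $\sum_{i\le0}\bar\pi_i=A_0B_0+2M$. The inequalities follow from \eqref{eq:rho}, since $\Psi(0)=A_0+B_0$ and $\Psi(x_1)=A_0e^{-Z_0}+B_0e^{Z_0}$ satisfy
\[
1\le A_0\le\Psi(0)\le W,\qquad e^{\l Z_0}\le B_0e^{Z_0}\le\Psi(x_1)\le e^{\l Z_0}W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Under (HC), the variables $N\ge1$ and $W$ are bounded. So $\rho$ and $\rho N$ are within constant factors of $e^{(1-\l)Z_0}$, which proves the claim for $\bbY$. Also $a_k\le A_k\le a_k/(1-e^{-d})$. Hence $M=\sum_{k\ge1}A_{-k}b_{-k+1}$ is within a constant factor of
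\[
\sum_{k\ge1}a_{-k}b_{-k+1}=\sum_{k\ge1}e^{-(1+\l)Z_{-k}+2\l x_{-k+1}}.
\]
This gives \eqref{eq:series}.

Under (R), let $q(s):=\bbE[e^{-sZ_0}]$, which is less than $1$ for $s>0$. Then
\[
\bbE[N]=\sum_{k\ge0}q(2\l)^k<\infty,\qquad\bbE[M]=\bbE[N]\sum_{k\ge1}q(1+\l)^k<\infty.
\]
The triple $(N,M,W)$ is positive, finite and independent of $Z_0$. By \eqref{eq:rhobounds}, each of $\bbE[\rho N]$ and $\bbE[\rho M]$ is finite if and only if $\bbE[e^{(1-\l)Z_0}]$ is.
\end{proof}

\subsection{Dependence on the bias}

\begin{Lemma}\label{lem:mono}
For $\o\in\O_0$, the variables $\rho N$ and $\rho M$ are continuous and strictly decreasing in $\l\in(0,1)$.
\end{Lemma}

\begin{proof}
All the series below, and their derivatives in $\l$, converge locally uniformly. The ratio $B_0/A_0$ is strictly increasing in $\l$, so
\[
A_0^2\rho=2\int_0^{Z_0}\big(e^{-x}+e^xB_0/A_0\big)^{-2}dx
\]
is strictly decreasing. It remains to show that $N/A_0^2$ and $M/A_0^2$ are nonincreasing.

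Below, all indices are $\le0$. Let $\alpha_i:=a_i/A_0$ and $\hat x:=\sum_i\alpha_ix_i$, so that $\partial_\l\alpha_i=\alpha_i(x_i-\hat x)$. We have
\[
\frac N{A_0^2}=\sum_i\alpha_i^2e^{-2x_i},\qquad\frac{2M}{A_0^2}=\sum_{i\ne j}\alpha_i\alpha_je^{-2(x_i\vee x_j)}.
\]
The derivative of each of these has the form
\[
2\sum_i\alpha_i(x_i-\hat x)F_i=\sum_{i,j}\alpha_i\alpha_j(x_i-x_j)(F_i-F_j),
\]
so it suffices to check that $F_i$ is nonincreasing in $i$. In the first case $F_i=b_i/A_0$, and this is clear. In the second case $F_i=\sum_{j\ne i}\alpha_je^{-2(x_i\vee x_j)}$. On passing from $F_i$ to $F_{i+1}$, the terms with $j\notin\{i,i+1\}$ do not increase. The remaining term changes from $\alpha_{i+1}e^{-2x_{i+1}}$ to the smaller value $\alpha_ie^{-2x_{i+1}}$.
\end{proof}

\begin{Lemma}\label{lem:cont}
For $\o\in\O_0$, the variable $h_0$ is continuous in $\l\in(0,1)$.
\end{Lemma}

\begin{proof}
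Let $\l$ range over a compact subset of $(0,1)$. The killed Green function $g_{[-n,n]}$ is the inverse of a finite matrix with continuous entries, so it is continuous in $\l$. For $|i|\le n$, the Markov property at the exit time and Lemma \ref{lem:green} give
\[
0\le g(i,0)-g_{[-n,n]}(i,0)\le R_n+R_0R_i\Pi_{-n}.
\]
By \eqref{eq:growth} the right side tends to $0$ uniformly in $\l$. Hence $g(i,0)$ is continuous. Now apply \eqref{eq:osc} to $f=g(\cdot,0)/R_0$ and take suprema over $\l$. As $B_{k'}/B_k\to0$ uniformly when $k\to-\infty$, the argument after \eqref{eq:osc} shows that $g(i,0)\to h_0$ uniformly in $\l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
The description of $I_*$, and the strict monotonicity for $u\equiv0$, follow from Theorem \ref{teo1}, \eqref{eq:transport} and Lemma \ref{lem:mono}.

Let $\l_n\to\l\in(0,1)$. By Lemma \ref{lem:cont}, $w_*$ and $\bar w_*$ converge a.s.\ along this sequence. If $\l\notin I_*$, Fatou's lemma shows that $\bbE[w_*]$ tends to infinity, so $v_*(\l_n)\to0=v_*(\l)$.

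Suppose instead that $\l$ and all the $\l_n$ lie in $I_*$. The set $\{\l,\l_1,\l_2,\dots\}$ has a smallest element. By Lemma \ref{lem:mono} we can apply dominated convergence in \eqref{eq:transport}, and so $S_*(\l_n)\to S_*(\l)$. Since $S_*=\bbE[\bar w_*]$ and $w_*\le\theta^7\bar w_*$, the generalized dominated convergence theorem shows that $\bbE[w_*]$ converges too. Thus $v_*(\l_n)\to v_*(\l)$.

These two cases give all the stated continuity properties. At a smallest element of $I_*$, the velocity is positive and its left limit is $0$.
\end{proof}

\section{Proof of Theorem \ref{teo4}: the Einstein relation}\label{sec:einstein}

In this section we assume (M), write $D:=D_\bbY$, and display the dependence on $\l$. By Lemma \ref{lem:pairs},
\begin{equation}\label{eq:Gamma}
\Gamma:=\sum_{j\in\bbZ}e^{-|x_j|/2}\in L^1(\bbP).
\end{equation}
Stationarity gives the following identity. Let $\vartheta_{i,j}(\o)=\vartheta_{0,j-i}(\t_i\o)$, and let $\zeta$ be a function on $\O$. Then
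\begin{equation}\label{eq:cut}
\bbE\Big[\zeta\sum_{i\le0<j}\vartheta_{i,j}\Big]=\bbE\Big[\sum_{j>0}\vartheta_{0,j}\sum_{k=0}^{j-1}\zeta(\t_k\o)\Big],
\end{equation}
provided that all terms are nonnegative, or that one side is finite when $\zeta$ and $\vartheta$ are replaced by their absolute values.

We use the usual Hilbert space of square integrable forms, as in \cite{CF}. It consists of the functions $\psi(\o,j)$ with $\psi(\o,j)=-\psi(\t_j\o,-j)$ and
\[
\|\psi\|^2:=\bbE\Big[\sum_jr^0_{0,j}\psi(\o,j)^2\Big]=2\,\bbE\Big[\sum_{j>0}r^0_{0,j}\psi(\o,j)^2\Big]<\infty.
\]
By \eqref{eq:Gamma}, it contains the position form $x(\o,j):=x_j$ and the gradients $\nabla\chi(\o,j):=\chi(\t_j\o)-\chi(\o)$ of bounded functions. In this notation $D=\inf_\chi\|x+\nabla\chi\|^2$.

\subsection{The resistance to infinity for small bias}

\begin{Proposition}\label{prop:res}
$\bbP$--a.s., $\lim_{\l\downarrow0}\l h_0^\l=m/D$, where $m/0:=\infty$.
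\end{Proposition}

\begin{proof}
By \eqref{eq:gh} it suffices to show that $C_\l/\l\to D/m$, where $C_\l:=1/g^\l(0,0)$. By \eqref{eq:var}, $C_\l$ is the infimum of $\cE^\l(f)$ over finitely supported $f:\bbZ\to[0,1]$ with $f(0)=1$.

\emph{Upper bound.} Fix a bounded $\chi$, which we may take nonnegative, and put $y_j:=x_j+\chi(\t_j\o)$. Let $f(j):=1$ for $j\le0$ and $f(j):=e^{-2\l y_j}$ for $j>0$. For $\delta\in(0,1)$, the function $(f-\delta)_+/(1-\delta)$, set equal to $0$ on $(-\infty,-n]$, is admissible. Its energy is at most $(1-\delta)^{-2}\cE^\l(f)+\Pi_{-n}$. Hence $C_\l\le\cE^\l(f)$.

Let $\l\le\e\le1/4$. The pairs $i\le0<j$ contribute to $\cE^\l(f)$ at most
\[
4\theta\l^2\sum_{i\le0<j}e^{x_i-x_j/2}y_j^2=O(\l^2).
\]
For $0<i<j$ we have $|f(i)-f(j)|\le2\l|y_j-y_i|e^{-2\l x_i}$. These pairs therefore contribute at most
\[
4\l^2\sum_{i>0}e^{-2\l x_i}\eta_\e(\t_i\o),\qquad\eta_\e:=\sum_{j>0}r^0_{0,j}e^{\e x_j}(y_j-y_0)^2.
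\]
By Lemma \ref{lem:abel}, $\limsup_{\l\downarrow0}C_\l/\l\le2\bbE[\eta_\e]/m$ a.s. By \eqref{eq:Gamma} and dominated convergence, $2\bbE[\eta_\e]\to\|x+\nabla\chi\|^2$ as $\e\downarrow0$. Taking a minimizing sequence of functions $\chi$ gives $\limsup C_\l/\l\le D/m$.

\emph{Lower bound.} We may assume $D>0$. Let $\phi$ be the projection of $x$ onto the orthogonal complement of the gradients, so that $\|\phi\|^2=\langle\phi,x\rangle=D$. Put $\vartheta_{i,j}:=r^0_{i,j}\,\phi(\t_i\o,j-i)$, which is antisymmetric in $i,j$. The sum $\sum_j|\vartheta_{0,j}|$ is integrable by the Cauchy--Schwarz inequality, and
\[
0=\langle\phi,\nabla\chi\rangle=-2\,\bbE\Big[\chi\sum_j\vartheta_{0,j}\Big]\qquad\text{for all bounded }\chi.
\]
Hence a.s.\ $\sum_j\vartheta_{i,j}=0$ for every $i$.

By \eqref{eq:cut},
\[
\bbE\Big[Z_0\sum_{i\le0<j}|\vartheta_{i,j}|\Big]=\bbE\Big[\sum_{j>0}x_j|\vartheta_{0,j}|\Big]\le\|x\|\,\|\phi\|<\infty.
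\]
So the flux $J:=\sum_{i\le k<j}\vartheta_{i,j}$ converges absolutely a.s. It does not depend on $k$, because $\vartheta$ is divergence free. By ergodicity it is constant, and \eqref{eq:cut} with $\zeta=Z_0$ gives $mJ=\langle\phi,x\rangle/2=D/2$.

Choose an admissible $f_\l$ with $\cE^\l(f_\l)\le C_\l+\l^2$. By the upper bound, $\cE^\l(f_\l)\to0$. Since $c^\l_{0,j}\to r^0_{0,j}>0$, it follows that $f_\l(j)\to1$ for every $j$. Summation by parts and dominated convergence give
\[
\sum_{0<i<j}\vartheta_{i,j}\big(f_\l(i)-f_\l(j)\big)=\sum_{i\le0<j}\vartheta_{i,j}f_\l(j)\longrightarrow J.
\]
For $i<j$ we have $c^\l_{i,j}\ge e^{2\l x_i}r^0_{i,j}$. By the Cauchy--Schwarz inequality, the square of the left side is therefore at most
\[
\cE^\l(f_\l)\sum_{i>0}e^{-2\l x_i}\eta(\t_i\o),\qquad\eta:=\sum_{j>0}r^0_{0,j}\phi(\o,j)^2.
\]
As $\bbE[\eta]=D/2$, Lemma \ref{lem:abel} yields $\liminf C_\l/\l\ge4mJ^2/D=D/m$.
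\end{proof}

\subsection{Proof of part (i)}
The comparison between different $u$ is immediate from \eqref{eq:D}. So let $u\equiv0$. We have to show that $D=2m^2/\bbE[\rho^0]$, where $\rho^\l$ is given by \eqref{eq:rho} with $k=0$.

By Propositions \ref{prop:exact} and \ref{prop:res}, \eqref{eq:rhoshift} and Lemma \ref{lem:abel}, for every $\e\in(0,1)$,
\[
\frac mD=\lim_{\l\downarrow0}\l\sum_{k\ge0}e^{-2\l x_k}\rho^\l(\t_k\o)\ge\frac1{2m}\,\bbE\Big[\inf_{0<\l\le\e}\rho^\l\Big].
\]
Since $\rho^\l\to\rho^0$, monotone convergence gives $D\le2m^2/\bbE[\rho^0]$.

For the converse we may assume $\bbE[\rho^0]<\infty$. By \eqref{eq:flux} and Proposition \ref{prop:exact},
\[
\sum_{i\le0<j}\bar c^{\,\l}_{i,j}\sum_{k=i}^{j-1}\rho^\l_k=1.
\]
For $\l\le1/2$, \eqref{eq:rhoshift} and \eqref{eq:rhobounds} bound the $(i,j)$ term by $e^{-(x_j-x_i)/2}\sum_{k=i}^{j-1}e^{Z_k}$. This is summable, because $Z_k=o(|k|)$. So we may let $\l\downarrow0$. With $\phi_{i,j}:=\sum_{k=i}^{j-1}\rho^0(\t_k\o)$ we obtain $\sum_{i\le0<j}r^0_{i,j}\phi_{i,j}=1$. We now apply \eqref{eq:cut} with $\zeta=\rho^0$, and with $\zeta=Z_0+\chi\circ\t_1-\chi$. This gives
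\[
\bbE[\rho^0]=\bbE\Big[\sum_{j>0}r^0_{0,j}\phi_{0,j}^2\Big],\qquad m=\bbE\Big[\sum_{j>0}r^0_{0,j}\phi_{0,j}\big(x_j+\nabla\chi(\o,j)\big)\Big].
\]
By the Cauchy--Schwarz inequality, $m^2\le\frac12\bbE[\rho^0]\,\|x+\nabla\chi\|^2$. Hence $D\ge2m^2/\bbE[\rho^0]$. \qed

\subsection{Proof of part (ii)}
By Theorem \ref{teo2}, $v_*(\l)/\l=m/\bbE[\l w^\l_*]$. By Proposition \ref{prop:res}, a.s.
\[
\l w^\l_\bbY\to\frac mD,\qquad\l w^\l_Y\to\frac{m\,r_0^0}{D}.
\]
In each case the limit has mean $m/D_*$. Fatou's lemma gives $\limsup v_*(\l)/\l\le D_*$.

If $D=0$, then also $\bar D=0$, and \eqref{eq:ER} holds both for $u$ and for $u\equiv0$. If $D>0$, the limits above are integrable. Then \eqref{eq:ER} is equivalent to the uniform integrability condition
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_{\l\downarrow0}\bbE\big[\l w_*^\l\,;\ \l w_*^\l>K\big]=0.
\end{equation}
Since $w^\l_*\asymp_7\bar w^\l_*$, this condition does not depend on $u$. \qed

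\subsection{Proof of part (iii)}
We use \eqref{eq:rhobounds} at $\l=0$. The variable $W$ is bounded under (HC), and independent of $Z_0$ under (R). So in both cases $\bbE[\rho^0]<\infty$ if and only if $\bbE[e^{Z_0}]<\infty$. By part (i), this is the criterion for $D_*>0$.

It remains to check \eqref{eq:UI} when $\bbE[e^{Z_0}]<\infty$. For $\l\le1/2$, Proposition \ref{prop:compare} and \eqref{eq:rhobounds} give
\[
\l w_*^\l\le\theta^7\,\Gamma\,V_\l,\qquad V_\l:=\l\sum_{k\ge0}e^{-2\l x_k+Z_k}.
\]
Under (HC), $\Gamma$ is bounded and $V_\l\le\sum_k\l e^{-2\l dk}e^{Z_k}$. This is a bounded multiple of a convex combination of identically distributed integrable variables, so \eqref{eq:UI} holds.

Under (R), let $q(s)=\bbE[e^{-sZ_0}]$ as before, so that $1-q(s)\sim ms$ as $s\downarrow0$. Then
\[
\bbE[V_\l]=\frac{\l\,\bbE[e^{Z_0}]}{1-q(2\l)}\longrightarrow\frac{\bbE[e^{Z_0}]}{2m}.
\]
By Lemma \ref{lem:abel}, $V_\l$ converges a.s.\ to the same constant. By Scheff\'e's lemma it converges in $L^1$, and then so does $e^{-|x_j|/2}V_\l$ for each $j$. To sum over $j$, we drop $Z_k$ from $|x_j|$ if it occurs there, and use independence and the Cauchy--Schwarz inequality:
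\[
\bbE\big[e^{-|x_j|/2}V_\l\big]\le\bbE[e^{Z_0}]\;q(1)^{(|j|-1)/2}\;\l\sum_{k\ge0}q(4\l)^{k/2}\le K\,q(1)^{|j|/2}.
\]
Here $K$ does not depend on $j$ or on $\l\le1/2$. Hence $\Gamma V_\l$ converges in $L^1$, and \eqref{eq:UI} follows. \qed

\appendix

\section{Two ergodic lemmas}\label{app:erg}

\begin{Lemma}\label{lem:abel}
Let $\eta:\O\to[0,\infty]$ be measurable. Then, $\bbP$--a.s.,
\[
\lim_{\l\downarrow0}\l\sum_{k\ge0}e^{-2\l x_k}\eta(\t_k\o)=\frac{\bbE[\eta]}{2m}.
\]
\end{Lemma}

\begin{proof}
Let $U(s):=\sum_{k\ge0:\,x_k\le s}\eta(\t_k\o)$. By the ergodic theorem, $U(s)/s\to\bbE[\eta]/m$. The quantity in the statement equals $\int_0^\infty e^{-s}\l\,U(s/2\l)\,ds$. We conclude by dominated convergence if $\bbE[\eta]<\infty$, and by Fatou's lemma otherwise.
\end{proof}

\begin{Lemma}\label{lem:pairs}
For every $n\in\bbZ$,
\[
\bbE\big[\#\{j:n\le x_j<n+1\}\big]\le4\,\bbE\big[\#\{j:0\le x_j\le1\}\big].
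\]
\end{Lemma}

\begin{proof}
Let $\kappa_k$ be the number of points among $x_1,\dots,x_L$ that lie in $[k,k+1)$. The number of pairs $1\le i,j\le L$ with $n\le x_j-x_i<n+1$ is at most
\[
\sum_k\kappa_k(\kappa_{k+n}+\kappa_{k+n+1})\le2\sum_k\kappa_k^2\le4\,\#\{1\le i\le j\le L:x_j-x_i\le1\}.
\]
Take expectations, divide by $L$, and let $L\to\infty$.
\end{proof}

\section{Verification of Example \ref{ex:fail}}\label{app:ex}

The $n$-th block has $\ell_n=K_n+n+1\le3e^n$ gaps, so $\sum_np_n\ell_n^2<\infty$. Every block ends with a gap larger than $1$. Hence the number of points in $[0,1]$ is at most the number of gaps in the block containing $Z_0$, and (M) holds. Also $\bbE[e^{Z_0}]$ is at most a constant times $\sum_np_n(e\ell_n+e^{2n})$, which is finite. By \eqref{eq:rhobounds} and Theorem \ref{teo4}--(i), $D_*>0$.

Fix $\l\in(0,1/8]$. Let $\mathcal B_n$ be the event that $Z_0$ is the last gap of a block of type $n$. Its probability is proportional to $p_n$. On $\mathcal B_n$ we have $Z_0=2n$, and there are $K_n$ points in $[-n-1,-n)$. Therefore
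\[
N\ge K_n\,e^{-2\l(n+1)},\qquad M\ge\binom{K_n}2e^{-1-2\l(n+1)}.
\]
On $\mathcal B_n$, the points in $[-n-1,0]$ contribute at most $K_ne^{-n}+\sum_{k\ge0}e^{-k}\le4$ to $W$. The contribution of the remaining points can only increase if we move those on the left by $n+1$ towards the origin. Thus $W\le4+W'$, where $W'$ is an a.s.\ finite function of the other blocks, whose conditional law given $\mathcal B_n$ does not depend on $n$. By \eqref{eq:rhobounds}, both $\bbE[\rho N]$ and $\bbE[\rho M]$ are at least a positive constant times
\[
\sum_{n\ge1}e^{-5n/2}\,e^{n-2\l n}\,e^{2(1-\l)n}=\sum_{n\ge1}e^{(1/2-4\l)n}=\infty.
\]
By Lemma \ref{lem:gap} and Theorem \ref{teo1}, $v_\bbY(\l)=v_Y(\l)=0$.

\begin{thebibliography}{99}

\bibitem{A} S. Alili. \emph{Asymptotic behaviour for random walks in random environments}. J. Appl. Probab. {\bf 36}, 334--349 (1999).

\bibitem{AHL} V. Ambegaokar, B.I. Halperin, J.S. Langer. \emph{Hopping conductivity in disordered systems}. Phys. Rev. B {\bf 4}, 2612--2620 (1971).

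\bibitem{BS} Q. Berger, M. Salvi. \emph{Scaling of sub-ballistic 1D random walks among biased random conductances}. Markov Process. Related Fields {\bf 25} (2019).

\bibitem{CF} P. Caputo, A. Faggionato. \emph{Diffusivity in one-dimensional generalized Mott variable-range hopping models}. Ann. Appl. Probab. {\bf 19}, 1459--1494 (2009).

\bibitem{CP} F. Comets, S. Popov. \emph{Ballistic regime for random walks in random environment with unbounded jumps and Knudsen billiards}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 48}, 721--744 (2012).

\bibitem{CFJ} D.A. Croydon, R. Fukushima, S. Junk. \emph{Anomalous scaling regime for one-dimensional Mott variable-range hopping}. arXiv:2010.01779.

\bibitem{F} A. Faggionato. \emph{1D Mott variable-range hopping with external field}. arXiv:1803.05166.

\bibitem{FGS1} A. Faggionato, N. Gantert, M. Salvi. \emph{The velocity of 1d Mott variable-range hopping with external field}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 54}, 1165--1203 (2018). Numbered references are to the May 2016 version, arXiv:1605.03445.

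\bibitem{FGS2} A. Faggionato, N. Gantert, M. Salvi. \emph{Einstein relation and linear response in one-dimensional Mott variable-range hopping}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 55}, 1477--1508 (2019).

\bibitem{FS} A. Faggionato, M. Salvi. \emph{Regularity of biased 1D random walks in random environment}. arXiv:1802.07874.

\bibitem{LD} H.-C. Lam, J. Depauw. \emph{Einstein relation for reversible random walks in random environment on $\bbZ$}. Stochastic Process. Appl. {\bf 126}, 983--996 (2016).

\bibitem{LP} R. Lyons, Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MA} A. Miller, E. Abrahams. \emph{Impurity conduction at low concentrations}. Phys. Rev. {\bf 120}, 745--755 (1960).

\bibitem{Sl} D.J. Slonim. \emph{Ballisticity of random walks in random environments on $\bbZ$ with bounded jumps}. Preprint (2022).

\bibitem{So} F. Solomon. \emph{Random walks in a random environment}. Ann. Probab. {\bf 3}, 1--31 (1975).

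\bibitem{W} H.-M. Wang. \emph{Law of large numbers for random walk with unbounded jumps and BDP with bounded jumps in random environment}. arXiv:1406.6222.

\bibitem{Y} A. Yilmaz. \emph{Large deviations for random walk in a random environment}. arXiv:0809.1227.

\bibitem{Z} O. Zeitouni. \emph{Random walks in random environment}. Lecture Notes in Math. {\bf 1837}, Springer, 2004.

\end{thebibliography}

\end{document}
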